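# Quasinormal modes of the regular Dymnikova-Letelier black hole: a sharp overtone threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the massless scalar quasinormal spectrum of the Dymnikova-Letelier black hole analytically, with error bounds, when the core radius $r_0$ is small compared with the horizon scale $r_s$. The results hold for every string parameter $0\le\epsilon<1$ and every fixed multipole. With $\lambda=(r_s/r_0)^3$, each fixed mode differs from that of the singular Letelier black hole by a nonzero constant times $\lambda^{i\omega/\kappa_0}e^{-\lambda}$, where $\kappa_0$ is the Letelier surface gravity. We then prove a quantization condition that is uniform up to overtone numbers proportional to $\lambda$. The Schwarzschild-type ladder, whose real part is $T\ln3$, survives up to $n_*\simeq0.6869\,\lambda+1.28\ln\lambda$. There it ends within a bounded number of overtones. It is followed by a gap and then by a new branch, along which the real part initially grows linearly. The threshold is fixed by a saddle point inside the horizon, at $r\simeq0.645\,r_s$.

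## I. Introduction

A regular black hole with a small core is almost indistinguishable from a singular one outside its horizon. The difference is especially small for the Dymnikova solution [1], where it decays like $\exp(-r^3/r_0^3)$. Santos [2] applied the same regularization to Letelier's black hole in a cloud of strings [3], obtaining the Dymnikova-Letelier spacetime. Santos and Barbosa [4] studied its thermodynamics and computed scalar quasinormal modes (QNMs) with overtone number $n\le2$ by the sixth-order WKB method. A related string-fluid model was treated by the same method in Ref. [5].

Overtones are much more sensitive than the fundamental mode to the geometry near the horizon [6,7]. For the Dymnikova black hole, this "outburst of overtones" was found numerically for $n\le3$ by Konoplya, Stuchlík, Zhidenko and Zinhailo [8]. Massive fields were studied in Ref. [9]. At the other end of the spectrum, Della Rocca, Pani and Sanna [10] argued that a broad class of regular black holes loses the Schwarzschild limit $\operatorname{Re}\omega\to T\ln3$ [11,12], however small the core. For a family containing the Bardeen and Hayward metrics, with core size $q$, they estimated that the change occurs at $n\sim(M/q)^2$, up to an undetermined coefficient. Their analysis is built on poles of the metric function, and the Dymnikova function has none. To our knowledge, the location and form of the transition have not been derived for the Dymnikova metric, with or without strings.

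Here we solve this problem in the small-core limit. We obtain the leading shift of every fixed mode, and the shift of the high overtones uniformly in $n$. We prove that the Schwarzschild-type ladder ends at

$$
n_*=\sigma_*\lambda+\frac{\ln\lambda}{2\tau}+O(1),\qquad \sigma_*\simeq0.6869,\quad \tau\simeq0.3907, \tag{1}
$$

so the threshold is cubic in $M/r_0$. We also describe the spectrum at and beyond this point. Two of our tools are borrowed: the Bessel matching of Motl and Neitzke [11,13], and the use of the Riccati equation to perturb QNMs, due to Leung *et al.* [14]. The new step is to control the full perturbation uniformly in $n$ on a circle that passes through the black hole interior.

Section II recalls the geometry, and Sec. III gives the horizon radius and temperature for a small core. Section IV contains the derivation and the main results, Theorems 1 and 2. Section V discusses their consequences and limitations.

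## II. Field equation for a fluid of strings

For the metric $ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$ and the source $T^\mu{}_\nu=\operatorname{diag}(-\rho,-\rho,p_t,p_t)$, Einstein's equations reduce to $8\pi r^2\rho=1-\partial_r(rf)$ and $16\pi rp_t=\partial_r^2(rf)$. The string-fluid solution of Refs. [2,4] is

$$
f(r)=1-\Big(\frac{2M}{r}+\epsilon\Big)\Big(1-e^{-r^3/r_0^3}\Big),\qquad 0\le\epsilon<1 . \tag{2}
$$

We introduce

$$
r_s=\frac{2M}{1-\epsilon},\qquad x=\frac r{r_s},\qquad \lambda=\frac{r_s^3}{r_0^3},\qquad \eta=\frac{\epsilon}{1-\epsilon}.
$$

Then $f=(1-\epsilon)\Delta/x^2$, with

$$
\Delta=\Delta_0+x(1+\eta x)e^{-\lambda x^3},\qquad \Delta_0=x(x-1). \tag{3}
$$

Two special cases will be relevant:

- Setting $\epsilon=0$ gives the Dymnikova black hole.
- Replacing $\Delta$ by $\Delta_0$ gives the Letelier black hole, with horizon radius $r_s$.

Throughout, $\epsilon$ and the multipole $\ell$ are fixed and $\lambda$ is large. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, do not depend on $\lambda$ or on the frequency.

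## III. Thermodynamics

The Letelier black hole has surface gravity $\kappa_0=(1-\epsilon)^2/4M$ and temperature $T_0=\kappa_0/2\pi$. The function $\Delta$ is positive for $x\ge1$. By Rouché's theorem it has exactly one zero $x_h$ in $|x-1|<1/\lambda$, which is the event horizon. Expanding Eq. (3) gives

$$
x_h=1+O(e^{-\lambda}),\qquad \frac{T}{T_0}=\frac{\Delta'(x_h)}{x_h^2}=1-3(1+\eta)\lambda e^{-\lambda}+O(e^{-\lambda}). \tag{4}
$$

The area and temperature are thus exponentially close to their Letelier values. This regime lies far from the divergences of the heat capacity, which occur at horizon radii near $2r_0$ [4].

We measure frequencies in thermal units:

$$
k=\frac{i\omega}{\kappa_0}=k_{\rm r}+ik_{\rm i},\qquad \hat k=\frac{i\omega}{2\pi T}=k\,[1+O(\lambda e^{-\lambda})]. \tag{5}
$$

Since $\omega=\kappa_0(k_{\rm i}-ik_{\rm r})$, the damping is measured by $k_{\rm r}$ and the oscillation frequency by $k_{\rm i}$.

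## IV. Quasinormal modes

### A. Radial equation

For a massless field $\Psi=e^{-i\omega t}R(x)Y_{\ell m}$, the Klein-Gordon equation becomes

$$
(\Delta R')'=\Big(\frac{k^2x^4}{4\Delta}+L\Big)R,\qquad L=\frac{\ell(\ell+1)}{1-\epsilon}. \tag{6}
$$

A standard argument excludes growing modes. For a mode with $k_{\rm r}<0$, multiplying by $\bar R$ and integrating would give $k^2<0$, a contradiction. We therefore consider $k_{\rm r}\ge0$.

First take the Letelier equation, in which $\Delta$ is replaced by $\Delta_0$. With $u=xR$ and $z=x+\ln(x-1)$ it reads

$$
u_{zz}=\Big(\frac{k^2}4+V\Big)u,\qquad V=\frac{x-1}{x}\Big(\frac L{x^2}+\frac1{x^3}\Big). \tag{7}
$$

In terms of $y=e^z$ we have $x=1+W(y/e)$, where $W$ is the Lambert function. Hence $x$ and $V$ are holomorphic in $|y|<1$. The horizon solutions are

$$
u_\pm=e^{\pm kz/2}h_\pm(y),\qquad h_\pm(0)=1 .
$$

The outgoing solution $u_{\rm out}\sim e^{kz/2}$, as $z\to+\infty$, is defined for $\operatorname{Im}\omega>0$ and continued through positive real $\omega$. We write

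$$
u_{\rm out}=a(k)\,u_++b(k)\,u_- . \tag{8}
$$

Now return to Eq. (6). Let $\mathbf R=(R,P)$ with $P=\Delta R'$, and let $\mathbf R_\pm=(R_\pm,P_\pm)$ with $R_\pm=u_\pm/x$ and $P_\pm=\Delta_0R_\pm'$. The bracket $[\mathbf R_1,\mathbf R_2]=R_1P_2-P_1R_2$ satisfies $[\mathbf R_-,\mathbf R_+]=k$. Substituting $\mathbf R=c_+\mathbf R_++c_-\mathbf R_-$ gives the exact system

$$
kc_+'=\varpi\,(G_{+-}c_++G_{--}c_-),\qquad kc_-'=-\varpi\,(G_{++}c_++G_{+-}c_-), \tag{9}
$$

where

$$
\varpi=\frac1\Delta-\frac1{\Delta_0},\qquad G_{ij}=\tfrac14k^2x^4R_iR_j-P_iP_j .
$$

Since $\varpi$ decays faster than any exponential, $c_\pm$ have limits at $x=+\infty$. The outgoing solution $\mathbf R_{\rm out}$ is the one with $(c_+,c_-)\to(a,b)$. It is given by a convergent Volterra series, so it is the analytic continuation of the solution that decays for $\operatorname{Im}\omega>0$.

The ingoing solution is $R_H=(x-x_h)^{-\hat k/2}H(x)$, with $H$ holomorphic near $x_h$ and $H(x_h)=e^{-k/2}$. Its poles in $k$ are simple and lie at positive integer $\hat k$. Therefore

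$$
F(k)=\big(1-e^{2\pi i\hat k}\big)\frac{[\mathbf R_H,\mathbf R_{\rm out}]}{k},\qquad F_0(k)=\big(1-e^{2\pi ik}\big)a(k) \tag{10}
$$

are holomorphic for $k_{\rm r}\ge0$, $k\ne0$. The zeros of $F$ with $k_{\rm i}>0$ are the QNMs with $\operatorname{Re}\omega>0$, and those of $F_0$ are the Letelier QNMs. Mirror modes follow from $\omega\to-\bar\omega$. Zeros with $k_{\rm i}<0$ lie behind the branch cut.

We will use the following form of Gronwall's inequality. If $u_{tt}=(k^2/4+U)u$ on a real interval and $\|u\|=|u|+|u_t/k|$, then

$$
\|u(t)\|\le C\exp\Big(\tfrac12k_{\rm r}|t-t'|+\frac C{|k|}\int|U|\Big)\|u(t')\| . \tag{11}
$$

The calculation has four steps:

1. Find $a$ and $b$ at large $|k|$.
2. Reduce $F-F_0$ to one contour integral, with a controlled remainder.
3. Evaluate that integral.
4. Locate the zeros of $F$.

### B. The Letelier coefficients

The leading terms in the next lemma are known for Schwarzschild [11,13,15]. We give a proof because we need uniformity in $\arg k$ and arbitrary $L\ge0$.

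**Lemma 1.** *As $|k|\to\infty$, uniformly in $k_{\rm r}\ge0$,*

$$
F_0=1+O(|k|^{-1/2})+3e^{2\pi ik}\big[1+O(|k|^{-1/2})\big],\qquad b=-2ie^{i\pi k}\big[1+O(|k|^{-1/2})\big]. \tag{12}
$$

*Proof.* By continuity we may assume $k_{\rm r}>0$ and $k\notin\mathbb Z$. Put

$$
\zeta(x)=-x-\ln(1-x)=\tfrac12x^2+\dots,
$$

so that $z=-\zeta\pm i\pi$ in the upper and lower half-planes. Four curves $\Gamma_j$, $j=-1,0,1,2$, leave $x=0$ with $\arg\zeta=j\pi$. They are $\Gamma_0=(0,1)$, $\Gamma_2=(-\infty,0)$, and

$$
\Gamma_{\pm1}=\{1-s\cot s+is:\ 0<\pm s<\pi\}.
$$

Each is parametrized by $t=(-1)^j\zeta\in(0,\infty)$. Let $v_j$ be the solution of Eq. (7) asymptotic to $e^{-kt/2}$ on $\Gamma_j$.

On each $\Gamma_j$, and in a full neighborhood of $x=0$, we have $V=-1/(4\zeta^2)+O(|\zeta|^{-3/2})$. If the remainder is dropped, $v_j$ is replaced by the Bessel solution

$$
m_j=(-i)^j\sqrt{k\zeta/\pi}\;\big[K_0(k\zeta/2)+i\pi j\,I_0(k\zeta/2)\big].
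$$

For $t'\ge t\ge1/|k|$, Eq. (11) bounds the Green function of the Bessel equation by $C|k|^{-1}e^{k_{\rm r}(t'-t)/2}$. At $t=1/|k|$, the Volterra equation for $v_j$ therefore gives

$$
\|v_j-m_j\|\le\frac{C}{|k|}\int_{1/|k|}^\infty t^{-3/2}dt=O(|k|^{-1/2}).
$$

Continue along $|\zeta|=1/|k|$ to $\Gamma_0$. In the variable $k\zeta$ this path has bounded length and the two equations differ by $O(|k|^{-1/2})$, so the estimate persists. The Wronskian of $K_0(s)$ and $I_0(s)$ is $1/s$. Hence the Wronskians of the $v_j$ with respect to $z$ are

$$
\mathcal W(v_j,v_l)=k\big[(-i)^{j+l+1}(l-j)+O(|k|^{-1/2})\big]. \tag{13}
$$

The remaining relations are exact. Let $\tilde u=e^{k\zeta/2}h_-$, so that $\mathcal W(\tilde u,v_0)=k$. Continued to $(0,1)$ from above or below, $u_+$ becomes $e^{\pm i\pi k/2}v_0$ and $u_-$ becomes $e^{\mp i\pi k/2}\tilde u$.

The asymptotic form of $u_{\rm out}$ holds for $|\arg k+\arg x-\pi|<3\pi/2$ (Ref. [16], Chap. 7). Its continuation through the upper half-plane is therefore $e^{i\pi k/2}v_2$. The solution that decays as $e^{-kz/2}$ at $x=+\infty$, which we write as $\alpha u_++\beta u_-$, continues to $e^{\mp i\pi k/2}v_{\pm1}$. Thus

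$$
v_2=a\,v_0+b\,e^{-i\pi k}\tilde u,\qquad v_{\pm1}=\alpha\,e^{\pm i\pi k}v_0+\beta\,\tilde u .
$$

It follows that $\mathcal W(v_0,v_2)=-kbe^{-i\pi k}$, that $\mathcal W(v_0,v_1)=-k\beta$, and that

$$
\mathcal W(v_1,v_2)-e^{2\pi ik}\,\mathcal W(v_{-1},v_2)=k\beta\,(1-e^{2\pi ik})\,a .
$$

By Eq. (13), these four Wronskians are $2ik$, $-k$, $k$ and $-3k$, up to relative errors $O(|k|^{-1/2})$. This proves Eq. (12). ∎

### C. The effect of the core

For $0<\sigma<3/4$, define

$$
\xi(\sigma)=\frac{1+\sqrt{1-4\sigma/3}}2,\qquad \Phi(\sigma)=\sigma\,\zeta(\xi)-\xi^3 . \tag{14}
$$

Then $\sigma=3\xi(1-\xi)$ and $\Phi'=\zeta(\xi)>0$. The function $\Phi$ increases from $-1$ to $\tfrac34\ln2-\tfrac12>0$, so it has a unique zero $\sigma_*$. Equivalently, $\xi_*=\xi(\sigma_*)$ solves $\xi^2=3(1-\xi)\zeta(\xi)$. The values are

$$
\xi_*\simeq0.6450,\qquad \sigma_*\simeq0.6869,\qquad \tau\equiv\zeta(\xi_*)\simeq0.3907 .
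$$

Let $w=-y/e=(1-x)e^{x-1}$ and $X(w)=1-x^3$. Let $w_\sigma=e^{-1-\zeta(\xi)}$ be the value of $w$ at $x=\xi$. For real $\sigma$ we have

$$
ew_\sigma<\sqrt e/2<y_0<1,
$$

where $y_0=e^{5/4}/4$ is the value of $y$ at $x=5/4$. The next lemma shows that the circle $|w|=w_\sigma$ is a path of descent from the point $x=\xi$.

**Lemma 2.** *For $0<\sigma<3/4$ and real $\theta$,*

$$
\operatorname{Re}X(w_\sigma e^{i\theta})\le X(w_\sigma)-\sigma\,\frac{2\xi-1}{\xi^2}\,(1-\cos\theta). \tag{15}
$$

*If $x_1>1$ is the point where $w=-w_\sigma$, then $\sigma z-x^3$ is decreasing for $x\ge x_1$.*

*Proof.* Lagrange inversion gives

$$
X=3w-\sum_{n\ge3}\alpha_nw^n,\qquad \alpha_n=\frac{3(n-2)n^{n-3}}{n!}>0 .
$$

With $D=w\,d/dw=d/dz$, we have $DX=3x(1-x)$ and $D^2X=3(1-x)(2x-1)/x$. Using $1-\cos n\theta\le n^2(1-\cos\theta)$ term by term,

$$
\operatorname{Re}X(w_\sigma e^{i\theta})-X(w_\sigma)\le-(1-\cos\theta)\,D^2X(w_\sigma),
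$$

which is Eq. (15). Positivity of the $\alpha_n$ also gives $3x_1(x_1-1)=-DX(-w_\sigma)\ge DX(w_\sigma)=\sigma$. Since $d(x^3)/dz=3x(x-1)$ increases for $x>1$, the second claim follows. ∎

Fix $\bar\sigma\in(\sigma_*,3/4)$ and $0<d\le1/8$. We work in the region

$$
\mathcal K=\{0\le k_{\rm r}\le\bar\sigma\lambda,\ \ -1\le k_{\rm i}\le\lambda,\ \ \operatorname{dist}(k,\mathbb Z)\ge d\}.
$$

The Taylor coefficients of $h_\pm$ satisfy $n(n\pm k)h_n=(Vh)_n$, and $|n(n\pm k)|\ge c|k|$ on $\mathcal K$. For large $|k|$, this recursion is a contraction in the norm $\sum|h_n|y_2^n$, for any fixed $y_2\in(y_0,1)$. It gives $h_\pm-1=O(1/|k|)$ on $|y|\le y_2$. For bounded $k$ the same bound follows by compactness. Since $V=(L+1)y/e+O(y^2)$, Cauchy's estimates give, on $|y|\le y_0$,

$$
h_\pm=1+O(|y/k|),\qquad \partial_zh_+=O(|y/k|),\qquad \partial_zh_-=\frac{(L+1)\,y}{e\,(1-k)}+O(|y^2/k|). \tag{16}
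$$

Direct substitution gives $G_{--}=e^{-kz}(kxh_-g-g^2)$, where $g=x\partial_zh_--(1-1/x)h_-$. Let $\varpi_1=-(\Delta-\Delta_0)/\Delta_0^2$ be the linear part of $\varpi$. Equation (16) then yields, on $|y|\le y_0$,

$$
\frac1k\,\varpi_1G_{--}\,dx=\frac{1+\eta x}{x^2}\,e^{-\lambda x^3-kz}\Big[\frac{k+L}{k-1}+O(|y/k|)\Big]dz . \tag{17}
$$

We define

$$
J(k)=\frac1k\int_{\mathcal H}\varpi_1G_{--}\,dx .
$$

In the $z$ plane, the contour $\mathcal H$ comes from $+\infty$ along $\operatorname{Im}z=-2\pi$, rises vertically at some $\operatorname{Re}z\le\ln y_0$, and returns to $+\infty$ along the real axis. By Cauchy's theorem, the position of the vertical side does not matter.

**Proposition 3.** *Let $\sigma_0=\max(k_{\rm r},1)/\lambda$. Uniformly on $\mathcal K$,*

$$
F=F_0\big[1+O(e^{-\lambda/10})\big]-b\,\big[J+O\big(e^{\lambda\Phi(\sigma_0)-\lambda/10}\big)\big],\qquad |J|\le\lambda^Ce^{\lambda\Phi(\sigma_0)} . \tag{18}
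$$

*Proof.* Write $A\preceq B$ if $|A|\le\lambda^CB$. Let $\xi=\xi(\sigma_0)$, and let $\mathcal C$ be the circle $|w|=w_{\sigma_0}$. On it, $\operatorname{Re}z=z_1=-\zeta(\xi)$. Put

$$
\delta=e^{-\lambda\xi^3}\le e^{-\lambda/8},\qquad E=e^{-k_{\rm r}z_1},\qquad\text{so that}\qquad E\delta\le e^{\lambda\Phi(\sigma_0)} .
$$

On $\mathcal C$ we have $|\Delta_0|\ge c/\lambda$, and Lemma 2 gives $|e^{-\lambda x^3}|\le\delta$. Hence $\varpi\preceq\delta$ and $\varpi-\varpi_1\preceq\delta^2$. By Rouché's theorem, $x_h$ is the only zero of $\Delta$ inside $\mathcal C$. Moreover $|y/k|=O(1/\lambda)$ there, so $h_-=1+O(1/\lambda)$ has no zeros.

*Solution on the circle.* Let $p_0=P_-/R_-$, which is single valued and satisfies $p_0\preceq1$. Writing $\Delta R'/R=p_0+q$ turns Eq. (6) into

$$
(R_-^2q)'=R_-^2\,Q[q],\qquad Q[q]=\varpi\big(\tfrac14k^2x^4-p_0^2\big)-2\varpi p_0q-q^2/\Delta .
$$

Single-valued solutions on $\mathcal C$ are the fixed points of

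$$
q(z)=\frac{R_-(z)^{-2}}{1-e^{2\pi ik}}\int_{z-2\pi i}^{z}R_-^2\,Q[q]\,dx .
$$

Because $k_{\rm i}\ge-1$, the ratio $|R_-(z')/R_-(z)|$ is bounded along the path of integration. Also $|1-e^{2\pi ik}|\ge c$. The map is therefore a contraction on a ball of radius $\lambda^C\delta$ in the supremum norm. Its fixed point satisfies $q\preceq\delta$. At the real point $z=z_1$, that is $x=x_1$, it satisfies

$$
qR_-^2=\frac1{1-e^{2\pi ik}}\int_{z_1-2\pi i}^{z_1}\varpi_1G_{--}\,dx+O(\lambda^CE\delta^2). \tag{19}
$$

*Identification with the ingoing solution.* After one turn, the corresponding solution $R$ is multiplied by

$$
\exp\oint(p_0+q)\,\frac{dx}{\Delta}=e^{-i\pi k}\,[1+O(\lambda^C\delta)] .
$$

The two possible multipliers are $e^{\mp i\pi\hat k}$, and their ratio is bounded away from 1. Hence $R$ is a multiple of $R_H$. By the argument principle, the same integral shows that $H$ has no zeros inside $\mathcal C$.

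Write $R_-=(x-1)^{-k/2}H_0$, so that $H_0(1)=e^{-k/2}$. The holomorphic function $(\ln H/H_0)'$ is $\preceq\delta$ on $\mathcal C$, and therefore also inside. Integrating it from $x_h$ to $x_1$ and using Eqs. (4) and (5), we find

$$
N\equiv R_H(x_1)/R_-(x_1)=1+O(\lambda^C\delta).
$$

The coefficients of $\mathbf R_H$ at $x_1$ are consequently

$$
c_+=N\,qR_-^2/k,\qquad c_-=N\,(1-qR_-R_+/k). \tag{20}
$$

*Propagation to infinity.* For real $x\ge x_1$, Eqs. (11) and (16) give

$$
G_{--}/E,\ \ G_{+-},\ \ EG_{++}\ \preceq\ x^2e^{k_{\rm r}(z-z_1)} .
$$

Also $\varpi\preceq x^{-2}e^{-\lambda x^3}$ and $\varpi-\varpi_1\preceq x^{-2}e^{-2\lambda x^3}$. By the second part of Lemma 2,

$$
\int_{x_1}^\infty e^{k_{\rm r}(z-z_1)-\lambda x^3}dx\le Ce^{-\lambda x_1^3}\le C\delta .
$$

Thus the matrix of the system (9), written for $(c_+/E,\,c_-)$, has integral norm $\preceq\delta$. The two horizontal sides of $\mathcal H$ add up to $(1-e^{2\pi ik})\int_{x_1}^\infty$. Iterating Eq. (9) once from the data (19) and (20) therefore gives $J\preceq E\delta$ and

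$$
c_-(\infty)=1+O(\lambda^C\delta),\qquad c_+(\infty)=\frac{J}{1-e^{2\pi ik}}+O(\lambda^CE\delta^2).
$$

Finally, $F=(1-e^{2\pi i\hat k})\,[a\,c_-(\infty)-b\,c_+(\infty)]$. By Eq. (5), replacing $\hat k$ by $k$ in the prefactor costs a factor $1+O(\lambda^2e^{-\lambda})$. This proves Eq. (18). ∎

### D. Evaluation of the integral

Continue Eq. (14) analytically in $\sigma$, and define

$$
\Lambda(k)=\frac{1+\eta\xi}{\xi}\sqrt{\frac{2\pi}{k\,(2\xi-1)}}\;e^{\lambda\Phi(k/\lambda)},\qquad \xi=\xi(k/\lambda). \tag{21}
$$

For small $\gamma>0$ and large $K\ge1/\gamma$, let

$$
\mathcal S=\{K\le k_{\rm r}\le\bar\sigma\lambda,\ \ -1\le k_{\rm i}\le\gamma k_{\rm r}\}.
$$

**Lemma 4.** *For bounded $k\in\mathcal K$,*

$$
J=(1-e^{2\pi ik})(1+\eta)\,\frac{k+L}{k-1}\,\Gamma(-k)\Big(\frac{3\lambda}{e}\Big)^ke^{-\lambda}\,\big[1+O(1/\lambda)\big]. \tag{22}
$$

*If $\gamma$ is small enough, then uniformly on $\mathcal S\cap\mathcal K$,*

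$$
J=ie^{i\pi k}\Lambda(k)\,\big[1+O(1/|k|)\big]. \tag{23}
$$

*Proof.* Consider first the parts of $\mathcal H$ with $x\ge5/4$. Applying Eq. (11) from $x=5/4$, together with Lemma 2, bounds their contribution by

$$
\lambda^Ce^{-k_{\rm r}\ln y_0-(5/4)^3\lambda}=O(e^{-1.8\lambda}).
$$

This is negligible in both cases. On the rest of the contour we use Eq. (17).

For bounded $k$, put $t=3\lambda y/e$ and place the vertical side at $|t|=1$. Then $\lambda(x^3-1)=t+O(t^2/\lambda)$, and $\lambda(x^3-1)\ge ct$ on the horizontal sides. The remaining factors in Eq. (17) equal their values at $y=0$ up to $O(t/\lambda)$. Hankel's formula $\int_{\mathcal H}t^{-k-1}e^{-t}dt=(1-e^{2\pi ik})\Gamma(-k)$ gives Eq. (22).

For $k\in\mathcal S$, put $\sigma=k/\lambda$. Pass the vertical side through the saddle $z_\sigma=-\zeta(\xi)-i\pi$, where $w=w_\sigma$. For small $\gamma$, this side is $z=z_\sigma+i\theta$ with $|\theta|\le4$. On it,

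$$
-\lambda x^3-kz=\lambda\Phi(\sigma)+i\pi k+k\varphi,\qquad \varphi=\frac{X(w_\sigma e^{i\theta})-X(w_\sigma)}{\sigma}-i\theta .
$$

The ratio $w_\sigma/\sigma$ is holomorphic and positive on $[0,\bar\sigma]$. Hence $\varphi/\theta^2$ is holomorphic in $(\sigma,\theta)$ near the compact set $[0,\bar\sigma]\times[-4,4]$, and it equals $-(2\xi-1)/2\xi^2$ at $\theta=0$.

By Eq. (15), the real part of $\varphi/\theta^2$ is at most $-c$ on this set. By continuity, $\operatorname{Re}(k\varphi)\le-c|k|\theta^2$ throughout $\mathcal S$ if $\gamma$ is small. Laplace's method then gives Eq. (23) for the vertical side, with a uniform error. At its endpoints the integrand is smaller by a factor $e^{-c|k|}$. Along the horizontal sides it decreases further, at least as fast as $e^{-k_{\rm r}\operatorname{Re}z}$. ∎

On $\mathcal S$ we have $\Lambda'/\Lambda=\zeta(\xi)+O(1/|k|)$ and $\operatorname{Im}\zeta(\xi)=O(\gamma)$. For real $k$, $\zeta(\xi)\ge\zeta(1/2)>0.19$. Taking $\gamma\le1/100$ small and $K$ large, we obtain

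$$
\big|\ln|\Lambda(k)/\Lambda(k_{\rm r})|\big|\le|k_{\rm i}|,\qquad \frac{d}{dk_{\rm r}}\ln\Lambda(k_{\rm r})\ge\frac1{10}. \tag{24}
$$

The first inequality shows that the remainder added to $J$ in Eq. (18) is exponentially smaller than the right side of Eq. (23). The second shows that there is a unique real $k_*$ in $\mathcal S$ with $\Lambda(k_*)=1$. Expanding $\Phi$ about $\sigma_*$ gives

$$
k_*=\sigma_*\lambda+\frac1{2\tau}\ln\frac{\sigma_*\xi_*^2(2\xi_*-1)\,\lambda}{2\pi(1+\eta\xi_*)^2}+o(1). \tag{25}
$$

### E. The spectrum

We begin with modes of fixed overtone number.

**Theorem 1.** *As $\lambda\to\infty$, $F\to F_0$ uniformly on compact subsets of $\{k_{\rm r}\ge0,\ k\ne0\}$. The QNMs there converge, with multiplicity, to the Letelier QNMs. If $k^0$ is a Letelier QNM of multiplicity $m$, the $m$ nearby modes satisfy*

$$
(k-k^0)^m=\frac{m!\,b(k^0)}{a^{(m)}(k^0)}\,\frac{k^0+L}{k^0-1}\,\frac{\Gamma(-k^0)}{1-\epsilon}\Big(\frac{3\lambda}e\Big)^{k^0}e^{-\lambda}\,\big[1+O(1/\lambda)\big]. \tag{26}
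$$

*The coefficient never vanishes.*

*Proof.* Away from the integers, convergence follows from Proposition 3. The maximum principle extends it to small discs around the positive integers, and Hurwitz's theorem gives convergence of the zeros.

At a zero of $F$ near $k^0$, Eqs. (18) and (22) give

$$
a(k)=\frac{b(k)\,J(k)}{1-e^{2\pi ik}}\,[1+O(1/\lambda)].
$$

Thus $k-k^0$ is exponentially small. Expanding $a$ about $k^0$ and using $1+\eta=1/(1-\epsilon)$ yields Eq. (26). Finally, $b(k^0)\ne0$ because $u_{\rm out}\not\equiv0$, and $k^0+L\ne0$ because $k^0$ is not real. ∎

A simple mode therefore spirals into its Letelier value, at a distance proportional to $\lambda^{|\operatorname{Im}\omega|/\kappa_0}e^{-\lambda}$. High overtones gain roughly one power of $\lambda$ per step. A similar enhancement is known for near-horizon terms in the parametrized ringdown formalism [7]. We now follow this growth to the point where it changes the spectrum.

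**Theorem 2.** *Fix $\epsilon\in[0,1)$ and $\ell$. There are $\sigma_1\in(\sigma_*,3/4)$ and an integer $K$ such that the following holds for all large $\lambda$. Every QNM with $K\le k_{\rm r}\le\sigma_1\lambda$ and $0<k_{\rm i}\le\lambda$ lies in $\mathcal S$. In $\mathcal S\cap\{k_{\rm r}\le\sigma_1\lambda+1\}$,*

$$
e^{-2\pi ik}F=e^{-2\pi ik}+3-2\Lambda(k)+O\Big(\frac{1+|e^{-2\pi ik}|+|\Lambda(k)|}{|k|^{1/2}}\Big). \tag{27}
$$

*These modes fall into three groups.*

*(a) Ladder. For each integer $n$ with $K\le n\le k_*-K$, there is exactly one mode $k_n$ with $n\le k_{\rm r}\le n+1$. There is also exactly one Letelier mode there,*

$$
k_n^0=n+\tfrac12+\frac{i\ln3}{2\pi}+O(n^{-1/2}).
$$

*Their frequencies differ by*

$$
\omega_n-\omega_n^0=-\frac{\kappa_0}{3\pi}\,\Lambda(k_n^0)\,\big[1+O\big(n^{-1/2}+|\Lambda(k_n^0)|\big)\big]. \tag{28}
$$

*In particular, $\lambda^{-1}\ln|k_n-k_n^0|\to\Phi(\sigma)<0$ when $n/\lambda\to\sigma\in(0,\sigma_*)$.*

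*(b) Transition. Modes with bounded $k_{\rm r}-k_*$ have bounded $k_{\rm i}$. For bounded $k-k_*$ in $\mathcal S$,*

$$
e^{-2\pi ik}F=e^{-2\pi ik}+3-2e^{\tau(k-k_*)}+O(\lambda^{-1/2}). \tag{29}
$$

*For each $\nu>0$ and all large $\lambda$, none of the modes has $k_*+\nu\le k_{\rm r}\le k_*+\tau^{-1}\ln2-\nu$.*

*(c) Oblique branch. The modes with $k_{\rm r}\ge k_*+K$ are simple and satisfy $k_{\rm i}\ge c\,(k_{\rm r}-k_*)$. They lie within $O(\lambda^{-1/2}+e^{-2\pi k_{\rm i}})$ of the roots of $e^{-2\pi ik}=2\Lambda(k)$, with one mode for each root. As $\lambda\to\infty$, the points $\sigma=k/\lambda$ fill the arc*

$$
2\pi\operatorname{Im}\sigma=\operatorname{Re}\Phi(\sigma),\qquad \sigma_*\le\operatorname{Re}\sigma\le\sigma_1, \tag{30}
$$

*which leaves the real axis at $\sigma_*$ with slope $\tau/2\pi\simeq0.0622$.*

*Proof.* Take $d=1/8$, and choose $\sigma_1\in(\sigma_*,\bar\sigma)$ such that $\Phi(\sigma_1)<\pi\gamma\sigma_*$. Then $\Phi(\sigma)-\pi\gamma\sigma\le-c$ on $[0,\sigma_1]$.

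Suppose that $k_{\rm r}\le\sigma_1\lambda$, that $\gamma k_{\rm r}\le k_{\rm i}\le\lambda$, and that $|k|$ is large. By Lemma 1, $F_0$ is close to 1 and $|b|\le Ce^{-\pi\gamma k_{\rm r}}$. The second term of Eq. (18) is then exponentially small, so $F\ne0$. This proves the first assertion. It also shows that the modes with $k_{\rm r}\le K$ and $k_{\rm i}\le\lambda$ stay in a bounded set.

On $\mathcal S\cap\mathcal K$, Eqs. (12), (18) and (23) combine to give

$$
F=F_0\big[1+O(e^{-\lambda/10})\big]-2e^{2\pi ik}\Lambda\,\big[1+O(|k|^{-1/2})\big]. \tag{31}
$$

With Lemma 1, this is Eq. (27) away from the integers. On a disc of radius $d$ around an integer, $1+|\Lambda|$ varies by a bounded factor. Indeed, $\Lambda$ is exponentially small for $k_{\rm r}\le\sigma_*\lambda/2$, and $\Lambda'/\Lambda$ is bounded otherwise. The maximum principle therefore extends Eq. (27) to these discs, after increasing $K$ if necessary.

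(a) For $k_{\rm r}\le k_*-K+1$, Eq. (24) gives $|\Lambda|\le Ce^{-K/10}(1+|e^{-2\pi ik}|)$. Outside fixed small discs around the points $n+\tfrac12+i\ln3/2\pi$, we have

$$
|e^{-2\pi ik}+3|\ge c\,(1+|e^{-2\pi ik}|).
$$

For large $K$, Rouché's theorem shows that $F$ and $F_0$ each have exactly one zero in every disc and no other zeros. Lemma 1 and Cauchy's estimates give, in such a disc,

$$
e^{-2\pi ik}F_0=6\pi i\,(k-k_n^0)\big[1+O(n^{-1/2}+|k-k_n^0|)\big].
$$

Inserting this in Eq. (31) yields

$$
k_n-k_n^0=-\frac{i\Lambda(k_n)}{3\pi}\big[1+O(n^{-1/2}+|\Lambda(k_n)|)\big].
$$

We may replace $\Lambda(k_n)$ by $\Lambda(k_n^0)$ within this error. For $n\ge\sigma_*\lambda/2$, this is because $\Lambda'/\Lambda$ is bounded. For smaller $n$, $\Lambda'/\Lambda=O(\ln\lambda)$ while $\Lambda$ is exponentially small. Since $\omega=-i\kappa_0k$, Eq. (28) follows.

(b) At a zero with $k_{\rm i}\ge0$, Eq. (27) gives $|\Lambda|\le Ce^{2\pi k_{\rm i}}$ and $e^{2\pi k_{\rm i}}\le C(1+|\Lambda|)$. Combined with Eq. (24), these imply

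$$
\frac{\ln\Lambda(k_{\rm r})-C}{2\pi+1}\le k_{\rm i}\le\frac{\ln[1+\Lambda(k_{\rm r})]+C}{2\pi-1}. \tag{32}
$$

Thus $k_{\rm i}$ is bounded when $k_{\rm r}-k_*$ is. For bounded $k-k_*$ we have $\Lambda=e^{\tau(k-k_*)}[1+O(\lambda^{-1}\ln\lambda)]$, which gives Eq. (29).

In the stated interval, $s=e^{\tau(k_{\rm r}-k_*)}$ lies in $[1+c_\nu,\,2-c_\nu]$ for some $c_\nu>0$. For $k_{\rm i}\ge0$,

$$
\big|2e^{\tau(k-k_*)}-3\big|\le|2s-3|+2s\tau k_{\rm i}\le1-2c_\nu+4\tau k_{\rm i},\qquad |e^{-2\pi ik}|\ge1+2\pi k_{\rm i}.
$$

Since $4\tau<2\pi$, the explicit part of Eq. (29) has modulus at least $2c_\nu$. Hence $F$ does not vanish there.

(c) Equations (24) and (32) give $k_{\rm i}\ge c(k_{\rm r}-k_*)$ when $K$ is large. By the choice of $\sigma_1$, they also give $k_{\rm i}\le0.6\,\gamma\sigma_*\lambda+C$. The zeros therefore lie well inside $\mathcal S$, and $|\Lambda|$ is comparable to $e^{2\pi k_{\rm i}}$ at each of them. The same bounds hold for the roots of $e^{-2\pi ik}=2\Lambda$. Set

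$$
S(k)=k+\frac1{2\pi i}\ln2\Lambda(k).
$$

On the convex set $\mathcal S\cap\{k_{\rm r}\ge k_*\}$ we have $|S'-1|\le1/10$, provided $\gamma$ is small. Thus $S$ is a bi-Lipschitz coordinate there. Near the zeros and the roots, Eq. (27) reads

$$
\frac{e^{-2\pi ik}F}{2\Lambda}=e^{-2\pi iS}-1+O(\lambda^{-1/2}+e^{-2\pi k_{\rm i}}).
$$

Every zero is therefore within the stated distance of a point where $S$ is an integer. Conversely, Rouché's theorem gives exactly one simple zero near each such point.

For $k_*\le k_{\rm r}\le\sigma_1\lambda$, the function $\operatorname{Im}S$ increases with $k_{\rm i}$. It is negative at $k_{\rm i}=0$ and positive at $k_{\rm i}=\gamma k_{\rm r}$. Hence $\operatorname{Im}S=0$ is a graph over $k_{\rm r}$, along which $S$ takes consecutive integer values at bounded spacing. Finally,

$$
\frac{\operatorname{Im}S}{\lambda}=\operatorname{Im}\sigma-\frac{\operatorname{Re}\Phi(\sigma)}{2\pi}+O(\lambda^{-1}\ln\lambda).
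$$

This gives Eq. (30), and $\Phi'(\sigma_*)=\tau$ gives its slope. ∎

## V. Discussion and conclusions

In physical variables, the quantization condition behind Theorem 2 is

$$
e^{\omega/T_0}+3\simeq2\Lambda(i\omega/\kappa_0).
$$

While $\Lambda$ is small, the overtones keep the real part $T_0\ln3$ associated with a Schwarzschild singularity, although this spacetime has none. As $\Lambda$ grows towards 1, the real part decreases. The spectrum then has a gap of width at least $\kappa_0\tau^{-1}\ln2\simeq1.77\,\kappa_0$ in the damping rate, in the limit of large $\lambda$. Beyond the gap, the modes follow the oblique branch.

Labelling overtones by their damping as in Theorem 2(a), Eq. (25) gives the threshold (1). To leading order,

$$
n_*\simeq\frac{5.495}{(1-\epsilon)^3}\Big(\frac M{r_0}\Big)^3 .
$$

The string fluid delays the transition, and $k_*$ is independent of $\ell$. The cubic law differs from the quadratic estimate of Ref. [10] for cores with power-law tails, so the exponent depends on how the singularity is resolved. Here it arises because the tail $e^{-\lambda x^3}$ competes with the growth of the wave at the interior radius $\xi r_s$. The two balance at $\xi_*\simeq0.645$, far outside the core.

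The same qualitative pattern appears in Table V of Ref. [8]. As the core grows, the real parts of the overtones fall towards zero, the higher ones first, and then reappear at larger damping. Those data have $\lambda\lesssim8$, so they are not a quantitative test of our asymptotic formulas.

Theorem 1 also bears on Table I of Ref. [4]. By Eq. (7), the small-core frequencies at fixed $M$ are $(1-\epsilon)^2$ times the Schwarzschild frequencies with $\ell(\ell+1)$ replaced by $L$. For $\ell=0$ and $\epsilon=0.0005$, this is a change of $0.1\%$. The table instead lists $0.407-0.094i$ against the Schwarzschild value $0.221-0.202i$. It also reports a fivefold increase in the real part of the $(n,\ell)=(1,1)$ mode at $\epsilon=0.18$. For its value $r_0=0.3$, one has $e^{-\lambda}<10^{-16}$ whether $M=1$ or $2M=1$. Our error constants are not explicit, so this is not a formal disproof at those parameters. It strongly suggests that the large deviations are artifacts of the WKB computation.

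Our results concern a massless test field with fixed $\ell$. They leave out an arbitrarily small neighborhood of the branch point $\omega=0$ and the frequencies with $|\operatorname{Re}\omega|>\kappa_0\lambda$. They follow the oblique branch only up to $k_{\rm r}=\sigma_1\lambda$, and so do not determine the limit $n\to\infty$ at fixed $r_0$. That limit, and the corresponding threshold for gravitational perturbations, are left for future work.
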